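\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The MHD system in critical spaces]
{A short proof of the Abidi--Paicu theorem for the MHD system in critical spaces}
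\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abidi and Paicu on the incompressible MHD system with variable density, viscosity and conductivity, for data in $\dot B^{N/p_1}_{p_1,1}\times\dot B^{N/p_2-1}_{p_2,1}\times\dot B^{N/p_2-1}_{p_2,1}$. It covers local existence, global existence for small data and uniqueness, with an external force and in the whole range of exponents. The main observation is that, for a fixed initial density, the map from the velocity to the density is compact in a critical norm. The solution is then a fixed point, and no approximate system, weak limit or commutator estimate is needed. We also show that the induction equation, as originally printed, is overdetermined when the conductivity varies. We prove the theorem for three natural readings of that equation.
\end{abstract}

\maketitle

\section{Introduction.}

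We are concerned with a conducting incompressible fluid in $\R^N$, $N\ge2$, whose density $\rho$, velocity $u$, magnetic field $B$ and pressure $\Pi$ obey
$$
{\rm(MHD)}\quad\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\big(\Pi+\tfrac12|B|^2\big)
=\rho f+\dv\big(2\mu(\rho)\cM(u)+B\otimes B\big),\\
&\partial_tB-\dv\big(\sigma(\rho)^{-1}\nabla B\big)=B\cdot\nabla u-u\cdot\nabla B,\\
&\dv u=\dv B=0.
\end{aligned}\right.
$$
Here $\cM(u)=\frac12(\nabla u+{}^t\nabla u)$ and $f$ is a given force. The viscosity $\mu$ and the conductivity $\sigma$ are smooth positive functions.

For constant density the theory goes back to G.~Duvaut and J.-L.~Lions \cite{DL}. For variable density, weak solutions of finite energy were studied by J.-F.~Gerbeau and C.~Le~Bris \cite{GL} and by B.~Desjardins and C.~Le~Bris \cite{DLB}. After the work of R.~Danchin \cite{D1} on the case $B=0$, H.~Abidi and T.~Hmidi \cite{AH} considered data in critical Besov spaces built on $L^p(\R^3)$, with existence for $p<6$ and uniqueness for $p\le3$. H.~Abidi and M.~Paicu \cite{AP} then measured the density and the pair $(u,B)$ with different Lebesgue exponents. In this way they reached uniqueness in spaces of negative regularity, where rapidly oscillating data are small. Our purpose is to give a simpler proof of their theorem.

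Put $a=\frac1\rho-1$, $\widetilde\mu(a)=\mu(\rho)$ and $\widetilde\sigma(a)=1/\sigma(\rho)$. We write the system as
$$
(\widetilde{\rm MHD})\quad\left\{
\begin{aligned}
&\partial_ta+u\cdot\nabla a=0,\\
&\partial_tu+\dv(u\otimes u)+(1+a)\big\{\nabla\pi-\dv\big(2\widetilde\mu(a)\cM(u)+B\otimes B\big)\big\}=f,\\
&\partial_tB-\cR\big(\widetilde\sigma(a)\nabla B\big)=\dv(u\otimes B-B\otimes u),\\
&\dv u=0,\qquad (a,u,B)_{|t=0}=(a_0,u_0,B_0),
\end{aligned}\right.
$$
where $\pi=\Pi+\frac12|B|^2$. Let $\cP$ be the Leray projector and $\cQ=I-\cP$.

The operator $\cR$ needs a comment. In \cite{AP} (we refer to the arXiv version), $\cR=\dv$ and $\dv B=0$ is required at all times. If $\sigma$ is not constant, these two requirements are in general incompatible, so the existence statement cannot hold literally (see Remark~\ref{rk:div}). We therefore allow any of the following readings, where $A$ is a matrix field.
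\begin{itemize}
\item[(R1)] $\cR A=\dv A$, and $\dv B=0$ is imposed only at $t=0$.
\item[(R2)] $\cR A=\cP\dv A$, and $\dv B=0$ at all times.
\item[(R3)] $\cR A=\dv(A-{}^tA)$, and $\dv B=0$ at all times. For $N=3$ this gives the physical resistive term $\curl(\sigma(\rho)^{-1}\curl B)$, as in \cite{AGZ}.
\end{itemize}
For constant $\sigma$ all three are the system of \cite{AP}. For any $\sigma$, a solution of the system of \cite{AP} is a solution in the sense (R1), so the uniqueness statement below applies to it unchanged.

\begin{theo}[Abidi--Paicu \cite{AP}]\label{main}
Fix one of {\rm(R1)--(R3)}. Let $1<p_1\le p_2<\infty$ satisfy
$$
\frac1{p_1}\le\frac1{p_2}+\frac1N\qquad\text{and}\qquad\frac1{p_1}+\frac1{p_2}>\frac1N .
$$
There are constants $c=c(N,p_1,p_2,\mu,\sigma)>0$ and $c_1=c_1(N,p_1,p_2)>0$ with the following properties. Let $u_0,B_0\in\dot B^{N/p_2-1}_{p_2,1}$ be divergence free, let $a_0\in\dot B^{N/p_1}_{p_1,1}$ have norm at most $c$, and let
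$$
f\in L^1_{loc}(\R_+;\dot B^{N/p_2-1}_{p_2,1}),\qquad \cQ f\in L^2_{loc}(\R_+;\dot B^{N/p_2-2}_{p_2,1}).
$$
\begin{enumerate}
\item For some $T=T(u_0,B_0,f)>0$, the system $(\widetilde{\rm MHD})$ has a solution with
\begin{gather*}
a\in C_b([0,T);\dot B^{N/p_1}_{p_1,1})\cap\tL^\infty_T(\dot B^{N/p_1}_{p_1,1}),\\
u,B\in C_b([0,T);\dot B^{N/p_2-1}_{p_2,1})\cap L^1_T(\dot B^{N/p_2+1}_{p_2,1}),\qquad
\nabla\Pi\in L^{\frac2{2-\eta}}_T(\dot B^{N/p_2-1-\eta}_{p_2,1})
\end{gather*}
for every $\eta$ such that $0\le\eta<\min(1,\frac{2N}{p_2})$ and $\frac{1+\eta}N<\frac1{p_1}+\frac1{p_2}$.
\item Let $\mu^1=\mu(1)$ and $\sigma^1=1/\sigma(1)$. One can take $T=\infty$ if
$$
\|u_0\|_{\dot B^{N/p_2-1}_{p_2,1}}+\|B_0\|_{\dot B^{N/p_2-1}_{p_2,1}}+\|f\|_{L^1(\R_+;\dot B^{N/p_2-1}_{p_2,1})}\le c_1\min(\mu^1,\sigma^1).
$$
\item If $p_2\le2N$ and $\frac1{p_1}+\frac1{p_2}\ge\frac2N$, the solution is unique in the class described in {\rm(1)}.
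\end{enumerate}
\end{theo}

When $T=\infty$ and $\eta>0$, the integrability of $\nabla\Pi$ is meant locally in time, like the hypothesis on $\cQ f$. This is forced by the solutions $a=u=B=0$, $\nabla\Pi=f$. The integrability is global if $\cQ f\in L^2(\R_+;\dot B^{N/p_2-2}_{p_2,1})$.

The proof in \cite{AP} regularizes the data and invokes the Sobolev theory of \cite{AH}. It then bounds the lifespans, the pressures and the time derivatives uniformly, extracts a locally convergent subsequence, and recovers continuity in time afterwards. Uniqueness is proved in two separate cases. Both parts rest on estimates from \cite{AP0} for the transport equation and for the Stokes system with convection.

The simplest method found since for problems of this kind is, to our knowledge, the Lagrangian contraction argument of R.~Danchin and P.~B.~Mucha \cite{DM}; see C.~Burtea \cite{Bu} for variable viscosity. These papers treat $B=f=0$, and where they apply they give more than Theorem~\ref{main}. However, the method uses a product law which requires $p_2<2N$. A force would also have to be composed with the flow, which costs a derivative in the contraction estimate. Later results on the three-dimensional MHD system, such as \cite{ZY,AGZ}, aim at large density variations. We know of no proof other than that of \cite{AP} for the whole range of Theorem~\ref{main}.

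Our argument is Eulerian and has three ingredients.
\begin{itemize}
\item We take the three coefficients $\theta=(\rho-1,\ \mu(\rho)-\mu^1,\ \sigma(\rho)^{-1}-\sigma^1)$ as the transported unknown. Then $U=(u,B)$ solves a heat equation whose right-hand side is affine in $\theta$, quadratic in $U$, and contains no pressure. The contraction principle gives a Lipschitz map $\theta\mapsto U$.
\item The transport equation is linear in its initial datum, and this datum is fixed. So the compactness of $u\mapsto\theta$ in a critical norm need only be checked for a datum in $C_c^\infty$, where it follows from Ascoli's theorem. A fixed point of $\theta\mapsto U\mapsto\theta$ is a solution, and it lies in the right spaces by construction.
\item The estimate for $\theta\mapsto U$ also holds one derivative lower. With Gronwall's lemma, it gives uniqueness in all cases at once.
\end{itemize}
We prove the product and transport estimates that we need, and quote only the textbook facts listed in Section~2.

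Several devices are borrowed. Schauder's theorem is a classical tool for inhomogeneous fluids (see \cite{LS} and the introduction of \cite{DM}); the point here is that it applies in the strong critical topology. The term $(\rho-1)\partial_tu$ is treated as a source in \cite{DM}. That $\mu(\rho)$ and $\sigma(\rho)$ are transported is well known, and is used for instance in \cite{AGZ}. Inequality \eqref{vishik} is due to M.~Vishik \cite{V}. The weak norm and the logarithmic frequency splitting in the uniqueness proof come from Danchin \cite{D1,D2}, and are used for the limit case in \cite{AP}.

\begin{rk}\label{rk:div}
We check that $\cR=\dv$ is incompatible with $\dv B=0$ when $\sigma'(1)\ne0$. Take $p_1=p_2=2$ and $u_0=f=0$. With $\delta>0$ small and $\chi\in C_c^\infty$ equal to $1$ near the origin, let
$$
a_0=\delta x_1\chi,\qquad B_0=\delta\,(\partial_2,-\partial_1,0,\dots,0)\big(\tfrac13x_2^3\chi\big).
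$$
Suppose that a solution in the class of Theorem~\ref{main} has $\dv B=0$. The divergence of the induction equation gives $\dv\dv(\widetilde\sigma(a)\nabla B)=0$. By Proposition~\ref{prod}\,(ii) and Corollary~\ref{cor}\,(a) below, this distribution depends continuously on $t$ near $0$, so it vanishes at $t=0$. But at $t=0$ it equals $2\delta^2\widetilde\sigma'(\delta x_1)\neq0$ near the origin.
\end{rk}

\section{Preliminaries.}

\subsection{Notation.}
We set $(\nabla v)_{ij}=\partial_jv_i$, $(v\otimes w)_{ij}=v_iw_j$ and $(\dv A)_i=\sum_j\partial_jA_{ij}$. For $0<T\le\infty$ we write $L^m_TE=L^m(0,T;E)$. If $E$ is a Banach space, $C([0,T);E)$ is a Fr\'echet space for uniform convergence on compact intervals. The letter $C$ denotes constants which depend only on $N$ and on the exponents, and never on $T$.

\subsection{Littlewood--Paley theory.}
Let $\Delta_j=\varphi(2^{-j}D)$, $j\in\Z$, be the usual dyadic blocks, with $\varphi$ radial and supported in $\{\frac34\le|\xi|\le\frac83\}$. As in \cite{BCD}, we only consider tempered distributions $g=\sum_j\Delta_jg$ for which the sum over $j<0$ converges in $L^\infty$. The Besov norms and the Chemin--Lerner norms \cite{CL} are
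$$
\|g\|_{\dot B^s_{p,e}}=\big\|\big(2^{js}\|\Delta_jg\|_{L^p}\big)_j\big\|_{\ell^e},\qquad
\|g\|_{\tL^m_T\dot B^s_{p,e}}=\big\|\big(2^{js}\|\Delta_jg\|_{L^m_TL^p}\big)_j\big\|_{\ell^e}.
$$
It is convenient to index the spaces by their scaling. For $1<p<\infty$ we put
$$
E^\alpha_p=\dot B^{N/p+\alpha}_{p,1},\qquad E^\alpha_{p,\infty}=\dot B^{N/p+\alpha}_{p,\infty}.
$$
By Minkowski's inequality, $\tL^1_TE^\alpha_p=L^1_TE^\alpha_p$, $\tL^m_TE^\alpha_p\subset L^m_TE^\alpha_p$ and $L^1_TE^\alpha_{p,\infty}\subset\tL^1_TE^\alpha_{p,\infty}$. We use the following facts; see \cite[Chapter~2]{BCD}, \cite[Chapter~6]{BL} and \cite[Chapter~5]{Ru}.
\begin{itemize}
\item[(F1)] (Bernstein) For $1\le b\le d\le\infty$,
$$
\|\Delta_jg\|_{L^d}\le C2^{jN(\frac1b-\frac1d)}\|\Delta_jg\|_{L^b},\qquad
\|\nabla\Delta_jg\|_{L^b}\simeq2^j\|\Delta_jg\|_{L^b}.
$$
Hence $E^\alpha_q\subset E^\alpha_p$ for $q\le p$, and $E^0_p\subset C_b(\R^N)$. The projectors $\cP$ and $\cQ$ are bounded for all the norms above.
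\item[(F2)] The spaces $E^\alpha_p$, $\alpha\le0$, and $E^\alpha_{p,\infty}$, $\alpha<0$, are complete, and $C_c^\infty$ is dense in $E^0_p$. If $\alpha_0<\alpha<\alpha_1<0$, a linear operator bounded on $E^{\alpha_0}_{p,\infty}$ and on $E^{\alpha_1}_{p,\infty}$ is bounded on $E^\alpha_p$ (real interpolation).
\item[(F3)] $\|e^{t\Delta}\Delta_jg\|_{L^p}\le Ce^{-4^jt/C}\|\Delta_jg\|_{L^p}$.
\item[(F4)] If $\Phi$ is smooth on $(-1,1)$, $\Phi(0)=0$ and $\|g\|_{L^\infty}\le\frac12$, then $\|\Phi(g)\|_{E^0_p}\le C_\Phi\|g\|_{E^0_p}$.
\item[(F5)] (Schauder--Tychonoff) A continuous map from a nonempty closed convex subset of a Fr\'echet space into itself, with relatively compact range, has a fixed point.
\end{itemize}

Products are defined, as usual, by $\Delta_j(gh)=\sum_{k,l}\Delta_j(\Delta_kg\,\Delta_lh)$. The next proposition is the only product law we use. It is a standard consequence of Bony's decomposition (compare \cite{AP0}).

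\begin{prop}\label{prod}
Let $1<p,q<\infty$ and $\alpha\le0$. Put $\kappa=\min(N,\frac Np+\frac Nq)$ and $\beta_*=\min(0,\frac Nq-\frac Np)$.
\begin{itemize}
\item[(i)] If $\beta\le\beta_*$ and $\alpha+\beta+\kappa>0$, then $\|gh\|_{E^{\alpha+\beta}_p}\le C\|g\|_{E^\alpha_q}\|h\|_{E^\beta_p}$.
\item[(ii)] If $\beta<\beta_*$ and $\alpha+\beta+\kappa\ge0$, then $\|gh\|_{E^{\alpha+\beta}_{p,\infty}}\le C\|g\|_{E^\alpha_q}\|h\|_{E^\beta_{p,\infty}}$.
\end{itemize}
The same holds in the spaces $\tL^m_T$, with time exponents related as in H\"older's inequality.
\end{prop}

\begin{proof}
Let $g_k=2^{k(N/q+\alpha)}\|\Delta_kg\|_{L^q}$ and $h_l=2^{l(N/p+\beta)}\|\Delta_lh\|_{L^p}$. The location of the spectra, H\"older's inequality and (F1) give
$$
2^{j(N/p+\alpha+\beta)}\|\Delta_j(\Delta_kg\,\Delta_lh)\|_{L^p}\le C\,w_{jkl}\,g_kh_l,
$$
where
$$
w_{jkl}=\begin{cases}
2^{(l-k)\alpha}\,\mathbf 1_{|j-l|\le C}&\text{if }k\le l-3,\\
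2^{(k-l)(\beta-\beta_*)}\,\mathbf 1_{|j-k|\le C}&\text{if }l\le k-3,\\
2^{(j-k)(\alpha+\beta+\kappa)}\,\mathbf 1_{j\le k+C}&\text{if }|k-l|\le2.
\end{cases}
$$
Indeed, in the first case we put $(\Delta_kg,\Delta_lh)$ in $L^\infty\times L^p$. In the second we put it in $L^{\max(p,q)}\times L^b$ with $N/b=-\beta_*$. In the third we put it in $L^{\max(q,p')}\times L^p$, where $p'=p/(p-1)$; the product is then in $L^{N/\kappa}$, and $\Delta_j$ maps this space to $L^p$ with norm at most $C2^{j(\kappa-N/p)}$.

In case (i), $\sup_{k,l}\sum_jw_{jkl}<\infty$. In case (ii), $\sup_{j,k}\sum_lw_{jkl}<\infty$. This proves both inequalities. For the last assertion, include the time norms in $g_k$ and $h_l$.
\end{proof}

Exchanging $p$ and $q$ in (i), and taking $\alpha=0$ and $\beta=s-N/q$, we get
\begin{equation}\label{mult}
\|gh\|_{\dot B^s_{q,1}}\le C\|g\|_{E^0_p}\|h\|_{\dot B^s_{q,1}}\qquad\text{if }q\le p\text{ and }0\le s\le N/p.
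\end{equation}

\section{Estimates for the transport and heat equations.}

Let $1<q\le p<\infty$. For a small $\e>0$, let $\cV_T$ be the set of divergence free fields $v$ with
$$
\|v\|_{L^2_TE^0_p}+\|v\|_{L^1_TE^1_p}\le\e .
$$
Such a field satisfies $\|v\|_{L^2_TL^\infty}+\|\nabla v\|_{L^1_TL^\infty}\le C\e$. Its flow therefore consists of measure preserving $C^1$ diffeomorphisms with Lipschitz constants at most $2$. Let $S_v(t,\tau)g$ be the composition of $g$ with the flow from time $t$ to time $\tau$. This function solves $\partial_th+v\cdot\nabla h=0$ with $h(\tau)=g$, and for bounded $g$ it is the only bounded solution. We write $S_vg=S_v(\cdot,0)g$.

\begin{prop}\label{transp}
Let $0\le s\le N/p+1$. If $\e$ is small enough in terms of $N,p,q,s$, then
$$
\|S_v(\cdot,\tau)g\|_{\tL^\infty_T\dot B^s_{q,1}}\le C\|g\|_{\dot B^s_{q,1}}\qquad\text{for all }v\in\cV_T\text{ and }\tau\in[0,T).
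$$
\end{prop}

\begin{proof}
The operator $S=S_v(t,\tau)$ is an isometry of every $L^b$, and $\sum_k\Delta_kg$ converges in $L^q+L^\infty$. So it suffices to prove the estimate for each block $\Delta_kg$.

Since $\|\nabla Sh\|_{L^b}\le2\|\nabla h\|_{L^b}$, (F1) shows that $\Delta_jS\Delta_k$ has norm at most $C2^{k-j}$ on $L^b$. Its adjoint $\Delta_kS^{-1}\Delta_j$ is of the same kind, so the norm is also at most $C2^{j-k}$. As $\Delta_k=(\Delta_{k-1}+\Delta_k+\Delta_{k+1})\Delta_k$, we obtain, uniformly in $t$ and $\tau$,
\begin{equation}\label{vishik}
\|\Delta_jS\Delta_kg\|_{L^q}\le C2^{-|j-k|}\|\Delta_kg\|_{L^q}.
\end{equation}
Multiplying by $2^{js}$ and summing over $j$ settles the case $0\le s<1$.

Now let $s\ge1$, and assume the result for $s-1$. Let $g$ be a single block. The function $G=\nabla S_v(\cdot,\tau)g$ belongs to $L^\infty_TL^q$, and differentiation of the transport equation gives
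$$
G=S_v(\cdot,\tau)\nabla g+KG,\qquad KG(t)=-\int_\tau^tS_v(t,t')\big({}^t\nabla v\;G\big)(t')\,dt'.
$$
The operator $K$ has norm at most $C\e$ on $L^\infty_TL^q$. By the induction hypothesis and \eqref{mult}, the same is true on $\tL^\infty_T\dot B^{s-1}_{q,1}$. For small $\e$ we thus have $G=\sum_{n\ge0}K^nS_v(\cdot,\tau)\nabla g$, and $\|G\|_{\tL^\infty_T\dot B^{s-1}_{q,1}}\le C\|\nabla g\|_{\dot B^{s-1}_{q,1}}$. By (F1), this is the result for $s$.
\end{proof}

Part (c) of the following corollary is the key to existence.

\begin{corol}\label{cor}
Assume $\frac1q\le\frac1p+\frac1N$, and let $\e$ be small enough in terms of $N,p,q$. Let $g\in E^0_q$ and $v,w\in\cV_T$.
\begin{itemize}
\item[(a)] We have $S_vg\in C([0,T);E^0_q)$ and $\|S_vg\|_{\tL^\infty_TE^0_q}\le C\|g\|_{E^0_q}$.
\item[(b)] If $q\le N$, then $\|(S_vg-S_wg)(t)\|_{E^{-1}_q}\le C\|g\|_{E^0_q}\|v-w\|_{L^1_tE^0_p}$.
\item[(c)] If $\frac1q<\frac1p+\frac1N$, the map $v\mapsto S_vg$ from $\cV_T$ to $C([0,T);E^0_q)$ has relatively compact range. It is continuous when $\cV_T$ carries the topology of $L^1_{loc}([0,T);L^\infty)$.
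\end{itemize}
\end{corol}

\begin{proof}
The bound in (a) is Proposition~\ref{transp} with $s=N/q$. It shows that if $g_n\to g$ in $E^0_q$, then $S_vg_n(t)\to S_vg(t)$ in $E^0_q$, \emph{uniformly in $t$ and in $v\in\cV_T$}. Continuity and total boundedness are preserved by uniform limits, and (b) is preserved by Fatou's lemma. We may therefore assume that $g\in C_c^\infty$.

Fix $T'<T$. On $[0,T']$, the functions $S_vg$, $v\in\cV_T$, are supported in a fixed ball and are uniformly Lipschitz in $x$. By the equation, they are uniformly $\frac12$-H\"older in $t$. By Ascoli's theorem they form a relatively compact subset of $C([0,T'];L^q)$. In particular each $\Delta_jS_vg$ is continuous in time with values in $E^0_q$. The sum of these blocks converges uniformly by the $\tL^\infty_T$ bound, which completes (a).

Next, we have
\begin{equation}\label{duh}
(S_vg-S_wg)(t)=\int_0^tS_v(t,\tau)\big((w-v)\cdot\nabla S_wg\big)(\tau)\,d\tau .
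\end{equation}
Proposition~\ref{transp} and \eqref{mult} with $s=N/q-1\in[0,N/p]$, together with (a), give (b).

Formula \eqref{duh} also gives $\|(S_vg-S_wg)(t)\|_{L^q}\le2\|\nabla g\|_{L^q}\|v-w\|_{L^1_tL^\infty}$. Thus (c) holds with $L^q$ in place of $E^0_q$. By Proposition~\ref{transp}, the functions $S_vg(t)$ are bounded in $\dot B^s_{q,1}$ for $s=N/p+1>N/q$. The interpolation inequality
$$
\|h\|_{E^0_q}\le C\|h\|_{L^q}^{1-\gamma}\|h\|_{\dot B^s_{q,1}}^{\gamma},\qquad\gamma=\frac N{qs}<1,
$$
applied to differences of these functions, now gives (c).
\end{proof}

We turn to the heat equation. We use a strong norm, and a weak norm with one derivative less:
\begin{align*}
\|U\|_{X_T}&=\|\partial_tU\|_{L^1_TE^{-1}_p}+\|U\|_{\tL^2_TE^0_p}+\|U\|_{L^1_TE^1_p},\\
\|U\|_{Y_T}&=\|\partial_tU\|_{\tL^1_TE^{-2}_{p,\infty}}+\|U\|_{\tL^2_TE^{-1}_{p,\infty}}+\|U\|_{\tL^1_TE^0_{p,\infty}}.
\end{align*}
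Let $X_T$ be the space of those $U\in C_b([0,T);E^{-1}_p)$ for which $\|U\|_{X_T}<\infty$. Since $\|U(t)-U(0)\|_{E^{-1}_p}\le\|U\|_{X_T}$, the elements of $X_T$ with a given initial value form a complete metric space. If $U\in X_T$, then $\|U\|_{X_t}\to0$ as $t\to0$, by dominated convergence.

\begin{prop}\label{heat}
Let $\mathsf D$ be a constant diagonal matrix with diagonal entries at least $1$, and let $\cH G(t)=\int_0^te^{(t-\tau)\mathsf D\Delta}G(\tau)\,d\tau$. Then, with $C$ independent of $\mathsf D$,
$$
\|e^{t\mathsf D\Delta}U_0+\cH G\|_{X_T}\le C\big(\|U_0\|_{E^{-1}_p}+\|G\|_{L^1_TE^{-1}_p}\big),\qquad
\|\cH G\|_{Y_T}\le C\|G\|_{\tL^1_TE^{-2}_{p,\infty}}.
$$
\end{prop}

\begin{proof}
Let $\partial_tU-\nu\Delta U=G$ and $U(0)=U_0$, with $\nu\ge1$. By (F3) and Young's inequality,
$$
(\nu4^j)^{1/m}\|\Delta_jU\|_{L^m_TL^p}\le C\big(\|\Delta_jU_0\|_{L^p}+\|\Delta_jG\|_{L^1_TL^p}\big),\qquad m=1,2.
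$$
By the equation, $\|\Delta_j\partial_tU\|_{L^1_TL^p}$ obeys the same bound. Multiply by $2^{j(N/p-1)}$ and sum over $j$, or multiply by $2^{j(N/p-2)}$ and take the supremum.
\end{proof}

\section{Proof of Theorem \ref{main}.}

From now on $q=p_1$ and $p=p_2$. Let $r$ be the point of $[q,p]$ closest to $N$. Either $r=p\le N$ or $r=\max(q,N)$, and in both cases
\begin{equation}\label{r}
\frac1r+\frac1p>\frac1N,\qquad\frac1r<\frac1p+\frac1N .
\end{equation}
This auxiliary exponent lets us use Corollary~\ref{cor}\,(c) even when $\frac1q=\frac1p+\frac1N$. We have $E^0_q\subset E^0_r\subset E^0_p$, and Proposition~\ref{prod}\,(i) gives
\begin{equation}\label{strong}
E^0_p\cdot E^0_p\subset E^0_p,\qquad E^0_r\cdot E^{-1}_p\subset E^{-1}_p .
\end{equation}

Let $\nu=\min(\mu^1,\sigma^1)$. Replacing $(a,u,B,\Pi,f)$ by $(a,\frac u\nu,\frac B\nu,\frac\Pi{\nu^2},\frac f{\nu^2})(\frac t\nu,x)$ divides $\widetilde\mu$, $\widetilde\sigma$ and the three norms in part (2) of the theorem by $\nu$. We may thus assume that $\nu=1$, and use Proposition~\ref{heat} with $\mathsf D(u,B)=(\mu^1u,\sigma^1B)$. We put
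$$
U=(u,B),\qquad U_L=e^{t\mathsf D\Delta}(u_0,B_0),\qquad
\Phi(a)=\Big(\frac1{1+a}-1,\ \widetilde\mu(a)-\mu^1,\ \widetilde\sigma(a)-\sigma^1\Big).
$$
For any triple of functions $\theta=(\theta_1,\theta_2,\theta_3)$, we define
\begin{align*}
F(\theta,U)&=(1+\theta_1)\big(f-\dv(u\otimes u)\big)-\theta_1\partial_tu+\dv\big(2\theta_2\cM(u)+B\otimes B\big),\\
\cN(\theta,U)&=\big(\cP F(\theta,U),\ \cR(\theta_3\nabla B)+\dv(u\otimes B-B\otimes u)\big),
\end{align*}
and we consider the equation
\begin{equation}\label{mild}
U=U_L+\cH\cN(\theta,U).
\end{equation}
We only work on intervals for which $f\in L^1_TE^{-1}_p$.

\begin{lem}\label{equiv}
Let $a\in L^\infty_TE^0_q$ with $|a|\le\frac12$, let $\theta=\Phi(a)$, and let $U\in C_b([0,T);E^{-1}_p)\cap L^1_TE^1_p$. Then $U$ satisfies the equations of $(\widetilde{\rm MHD})$ for $u$ and $B$, with some $\nabla\Pi\in L^1_TE^{-1}_p$, if and only if $U\in X_T$ and \eqref{mild} holds. In that case $\nabla\pi=\cQ F(\theta,U)$.
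\end{lem}

\begin{proof}
By interpolation, $U\in L^2_TE^0_p$. By (F4) and \eqref{strong}, $U\otimes U$ and $\theta\nabla U$ belong to $L^1_TE^0_p$. Moreover $1+a$ and its inverse $1+\theta_1$ act on $L^1_TE^{-1}_p$.

If the equations hold, it follows that $\partial_tU\in L^1_TE^{-1}_p$. Hence $U\in\tL^\infty_TE^{-1}_p\cap L^1_TE^1_p\subset\tL^2_TE^0_p$, so $U\in X_T$. Multiplied by $1+\theta_1$, the equation for $u$ becomes
$$
\partial_tu-\mu^1\Delta u+\nabla\pi=F(\theta,U).
$$
Applying $\cP$ gives the first component of \eqref{mild}, and applying $\cQ$ gives $\nabla\pi$. The second component is the equation for $B$, because $\cR(\nabla B)=\Delta B$ in each of the three readings.

Conversely, \eqref{mild} implies $\dv u=0$. For (R2) and (R3) it also implies $\dv B=0$, since $\dv\dv$ annihilates antisymmetric matrices. We define $\nabla\pi=\cQ F(\theta,U)\in L^1_TE^{-1}_p$ and reverse the computation.
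\end{proof}

The map $\cN$ is a polynomial of degree two in $U$. Therefore
\begin{equation}\label{split}
\cN(\theta,U)-\cN(\theta',U')=\Lambda(U-U')+Z,\qquad Z=\cN(\theta,U')-\cN(\theta',U'),
\end{equation}
where the linear operator $\Lambda$ is the derivative of $\cN(\theta,\cdot)$ at $V=\frac12(U+U')$. The next lemma serves for both existence and uniqueness.

\begin{lem}\label{est}
Assume that $\|\theta\|_{L^\infty_TE^0_r}$, $\|U\|_{X_T}$ and $\|U'\|_{X_T}$ are at most $\e\le1$. Let
$$
\omega=\|f\|_{E^{-1}_p}+\|\partial_tU'\|_{E^{-1}_p}+\|U'\|^2_{E^0_p}+\|U'\|_{E^1_p}\in L^1(0,T).
$$
Then, for $t\le T$ and $W\in X_t$,
\begin{equation}\label{estX}
\|\cH\Lambda W\|_{X_t}\le C\e\|W\|_{X_t},\qquad
\|\cH Z\|_{X_t}\le C\int_0^t\omega\,\|\theta-\theta'\|_{E^0_r}\,d\tau .
\end{equation}
If in addition $p\le2N$, $\frac1p+\frac1q\ge\frac2N$ and $\|\theta\|_{\tL^\infty_TE^0_q}\le\e$, then
\begin{equation}\label{estY}
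\|\cH\Lambda W\|_{Y_t}\le C\e\|W\|_{Y_t},\qquad
\|\cH Z\|_{Y_t}\le C\int_0^t\omega\,\|\theta-\theta'\|_{E^{-1}_q}\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
Up to constant coefficients and the projector $\cP$, the terms of $\Lambda W$ have the form
$$
\theta\,\partial_tW,\qquad\nabla(\theta\,\nabla W),\qquad\nabla(V\otimes W),\qquad\theta\,\nabla(V\otimes W),
$$
and those of $Z$ have the form
$$
(\theta-\theta')\big(f-\partial_tu'-\dv(u'\otimes u')\big),\qquad\nabla\big((\theta-\theta')\nabla U'\big).
$$
By \eqref{strong}, their norms in $L^1_tE^{-1}_p$ are bounded by the right-hand sides in \eqref{estX}. Proposition~\ref{heat} then gives \eqref{estX}.

For \eqref{estY} we must bound the same terms in $\tL^1_tE^{-2}_{p,\infty}$. In Proposition~\ref{prod} we now have $\kappa\ge2$ for the pair $(p,q)$ and $\kappa\ge1$ for the pair $(p,p)$, with $\beta_*=0$ in both cases. Hence
$$
\tL^\infty_tE^0_q\cdot\tL^1_tE^\beta_{p,\infty}\subset\tL^1_tE^\beta_{p,\infty}\quad(\beta=-1,-2),\qquad
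\tL^2_tE^0_p\cdot\tL^2_tE^{-1}_{p,\infty}\subset\tL^1_tE^{-1}_{p,\infty}.
$$
These laws control the four terms of $\Lambda W$. The two terms of $Z$ are controlled at each time by the laws $E^{-1}_q\cdot E^{-1}_p\subset E^{-2}_{p,\infty}$ and $E^{-1}_q\cdot E^0_p\subset E^{-1}_p$.
\end{proof}

We now fix $\e=\e(N,p,q)>0$ so small that Corollary~\ref{cor} applies with both $q$ and $r$, and that $C\e\le\frac12$ in \eqref{estX}, \eqref{estY} and \eqref{ball} below.

\subsection{Uniqueness.}
Only one of the two solutions needs to have a small density variation. The solution built in the next subsection satisfies \eqref{small}, so the following proposition gives part (3) of the theorem.

\begin{prop}\label{uniq}
Assume $p\le2N$ and $\frac1p+\frac1q\ge\frac2N$. Let $(a,U,\nabla\Pi)$ and $(a',U',\nabla\Pi')$ be solutions on $[0,T)$ with the same data, and with the regularity of Theorem~\ref{main} for $\eta=0$. If $|a_0|\le\frac12$ and
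\begin{equation}\label{small}
\|\Phi(a)\|_{\tL^\infty_TE^0_q}+\|\Phi(a)\|_{L^\infty_TE^0_r}\le\e,
\end{equation}
then the two solutions coincide.
\end{prop}

\begin{proof}
The solutions are continuous in time, and the hypotheses persist if we restart from a time at which they agree. So it is enough to show that they agree on some interval $[0,T_1]$ with $T_1>0$.

Let $\theta=\Phi(a)$, $\theta'=\Phi(a')$ and $W=U-U'$. Both $a$ and $a'$ are constant along trajectories, so $|a|,|a'|\le\frac12$ and Lemma~\ref{equiv} applies. Choose $T_1<\infty$ so that $U$ and $U'$ have norm at most $\e$ in $X_{T_1}$. Then $u,u'\in\cV_{T_1}$, $\theta=S_u\Phi(a_0)$ and $\theta'=S_{u'}\Phi(a_0)$. The hypotheses imply $q\le N$, so Corollary~\ref{cor}\,(b) gives
\begin{equation}\label{dtheta}
\|(\theta-\theta')(t)\|_{E^{-1}_q}\le Cy(t),\qquad\text{where}\quad y(t)=\|W\|_{L^1_tE^0_p}<\infty .
\end{equation}

By \eqref{mild} and \eqref{split}, $W=\cH\Lambda W+\cH Z$. By \eqref{estX}, $W=\sum_{k\ge0}(\cH\Lambda)^k\cH Z$ in $X_t$. We estimate this series term by term with \eqref{estY} and \eqref{dtheta}. This shows that $\|W\|_{Y_t}$ is finite and that
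$$
\|W\|_{Y_t}\le2\|\cH Z\|_{Y_t}\le C\int_0^t\omega y\,d\tau,\qquad t\le T_1.
$$
Let $n\ge1$ and $M=\|W\|_{L^1_{T_1}E^{-1}_p}+\|W\|_{L^1_{T_1}E^1_p}<\infty$. In the sum over $j$ which defines $y(t)$, each term is at most $\|W\|_{Y_t}$, and the terms with $|j|>n$ add up to at most $2^{-n}M$. Hence
$$
y(t)\le2^{-n}M+Cn\int_0^t\omega y\,d\tau .
$$
Decrease $T_1$ so that $C\int_0^{T_1}\omega\,d\tau\le\frac12$. Gronwall's lemma gives $y(T_1)\le2^{-n}e^{n/2}M$, which tends to $0$ as $n\to\infty$. Thus $U=U'$ on $[0,T_1]$. It follows that $a=a'$, and Lemma~\ref{equiv} gives $\nabla\Pi=\nabla\Pi'$.
\end{proof}

\subsection{Existence.}
Choose $T>0$ such that
\begin{equation}\label{time}
\|U_L\|_{X_T}+\|f\|_{L^1_TE^{-1}_p}\le\e^2 .
\end{equation}
By Proposition~\ref{heat}, every sufficiently small $T$ will do. Under the hypothesis of part (2), with $c_1=\e^2/C$, so will $T=\infty$.

Let $\theta^0=\Phi(a_0)$. By (F4) and Corollary~\ref{cor}\,(a), we can choose $c$ so small that $|a_0|\le\frac12$ and
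\begin{equation}\label{csmall}
\|S_v\theta^0\|_{\tL^\infty_TE^0_q}+\|S_v\theta^0\|_{L^\infty_TE^0_r}\le\e\qquad\text{for all }v\in\cV_T .
\end{equation}
We look for $\theta$ in the closed convex set
$$
\cK=\big\{\theta\in C([0,T);E^0_r):\ \|\theta\|_{L^\infty_TE^0_r}\le\e\big\}.
$$

\subsubsection*{The velocity and the magnetic field for given coefficients.}
Let $\theta\in\cK$ and $\|U\|_{X_T}\le\e$. We have $\cN(\theta,0)=(\cP((1+\theta_1)f),0)$. So \eqref{time} and \eqref{estX}, with $U'=0$ and $\theta'=\theta$, give
\begin{equation}\label{ball}
\|U_L+\cH\cN(\theta,U)\|_{X_T}\le C\e^2\le\e .
\end{equation}
By \eqref{estX} again, $U\mapsto U_L+\cH\cN(\theta,U)$ is a $\frac12$-contraction of the complete set
$$
\{U\in X_T:\ U(0)=(u_0,B_0),\ \|U\|_{X_T}\le\e\},
$$
which contains $U_L$. Let $U[\theta]=(u[\theta],B[\theta])$ be its fixed point. The field $u[\theta]$ is divergence free, so it belongs to $\cV_T$. For $\theta,\theta'\in\cK$ and $t<T$, \eqref{split} and \eqref{estX} give
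\begin{equation}\label{lip}
\|U[\theta]-U[\theta']\|_{X_t}\le C\|\theta-\theta'\|_{L^\infty_tE^0_r}.
\end{equation}

\subsubsection*{The fixed point for the coefficients.}
Define $\Psi(\theta)=S_{u[\theta]}\theta^0$. By \eqref{csmall} and Corollary~\ref{cor}\,(a), $\Psi$ maps $\cK$ into itself. By \eqref{lip}, the map $\theta\mapsto u[\theta]$ is continuous from $\cK$ to $L^1_{loc}([0,T);L^\infty)$. By \eqref{r}, Corollary~\ref{cor}\,(c) applies with $r$ in place of $q$. Hence $\Psi$ is continuous and has relatively compact range, and (F5) provides a fixed point $\theta$.

Put $U=U[\theta]$ and $a=S_ua_0$. Corollary~\ref{cor}\,(a), now with the exponent $q$, shows that $a\in C_b([0,T);E^0_q)\cap\tL^\infty_TE^0_q$, with norm at most $Cc$. Since $S_u$ is a composition operator,
$$
\Phi(a)=S_u\Phi(a_0)=\theta .
$$
By Lemma~\ref{equiv}, $(a,U)$ solves $(\widetilde{\rm MHD})$, with $U\in X_T$ and $\nabla\Pi\in L^1_TE^{-1}_p$. Condition \eqref{small} follows from \eqref{csmall}. It remains to treat the pressure for $\eta>0$.

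\subsubsection*{Regularity of the pressure.}
Let $\eta>0$ be as in the theorem. Put $m=\frac2{2-\eta}$ and $\lambda=\min(2,\frac Np+\frac Nq)$, so that $1<1+\eta<\lambda$. Let $t\le T$ be such that $\cQ f\in L^2_tE^{-2}_p$; this holds whenever $t$ is finite. Applying $\cQ$ to the equation for $u$ in $(\widetilde{\rm MHD})$, we get
\begin{equation}\label{press}
\nabla\pi+\cQ(a\nabla\pi)=\cQ f+\cQ\big[(1+a)\dv\big(2\widetilde\mu(a)\cM(u)+B\otimes B\big)-\dv(u\otimes u)\big].
\end{equation}
By interpolation,
$$
\cQ f\in L^m_tE^{-1-\eta}_p,\qquad U\in L^m_tE^{1-\eta}_p\cap L^2_tE^0_p\cap L^{\frac2{1-\eta}}_tE^{-\eta}_p .
$$
Since $\eta<\min(1,\frac{2N}p)$, Proposition~\ref{prod}\,(i) gives $E^0_p\cdot E^{-\eta}_p\subset E^{-\eta}_p$. So $U\otimes U$ and $\widetilde\mu(a)\cM(u)$ belong to $L^m_tE^{-\eta}_p$. Since $1+\eta<\lambda$, it also gives $E^0_q\cdot E^{-1-\eta}_p\subset E^{-1-\eta}_p$. Hence $\nabla|B|^2$ and the right-hand side of \eqref{press} belong to $L^m_tE^{-1-\eta}_p$.

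By Proposition~\ref{prod}\,(ii), at each time the operator $h\mapsto\cQ(ah)$ has norm at most $Cc$ on $E^{-1}_{p,\infty}$ and on $E^{-\lambda}_{p,\infty}$. We take $c$ so small that $Cc\le\frac12$; this condition does not involve $\eta$. The same Neumann series then inverts $h\mapsto h+\cQ(ah)$ on both spaces. By (F2), the inverse is bounded on $E^{-1-\eta}_p$, uniformly in time. As $\nabla\pi\in E^{-1}_p$ at almost every time, \eqref{press} gives $\nabla\pi\in L^m_tE^{-1-\eta}_p$. The same is then true of $\nabla\Pi$, and Theorem~\ref{main} is proved. \qed

\end{document}
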